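\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Explicit bounded solutions of $\dv\bu=\mu$]{Explicit bounded solutions of $\dv\bu=\mu$ for Morrey and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit construction, in every dimension $d\ge2$, of a bounded solution of $\dv\bu=\mu$ for any measure such that $|\mu|(B(x,r))\le Cr^{d-1}$. For positive data this growth condition is necessary. The explicit constructions of Cohen, DeVore and Tadmor reach $L^d$ and compactly supported data in $L^{d,\infty}$. Ours applies to every Radon measure, and the solution is dominated pointwise by the fractional maximal function of the data. For positive data it therefore has nearly minimal norm in all the spaces $L^p$, $1<p\le\infty$, at once. We also determine the exact range of the method that splits the data along coordinate directions. It does not contain the Morrey space. It does contain all of $L^{d,\infty}(\RR^d)$, where we construct splittings with constants arbitrarily close to the optimal value $1/d$. This solves a problem posed by those authors.
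\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Let $d\ge2$ and let $\mu$ be a locally integrable function, or more generally a signed Radon measure, on $\RR^d$. We look for a formula that produces a bounded vector field $\bu$ such that
\begin{equation}\label{diveq}
\dv\bu=\mu
\end{equation}
in the sense of distributions. Data given on a domain are extended by zero. As in \cite{CDT2024}, a normed space $Y$ of data is called \emph{admissible} when \eqref{diveq} can always be solved with $\|\bu\|_{L^\infty}\le\gamma\|\mu\|_Y$. The basic examples are
\[
L^d\subset L^{d,\infty}\subset M^d\subset S^d .
\]
Here $S^d$ consists of the measures whose fractional maximal function
\[
\cM_1\mu(x):=\sup_{r>0}r^{1-d}|\mu|(B(x,r))
\]
is bounded, with $\|\mu\|_{S^d}:=\sup_x\cM_1\mu(x)$. The Morrey space $M^d$ consists of the functions in $S^d$. The admissibility of $S^d$ is the dual form of the Meyers--Ziemer inequality \cite{MZ1977}; see \cite{Mey2002,PT2008} and \cite[\S2.3]{CDT2024}. That argument goes through the Hahn--Banach theorem and does not exhibit a solution.

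Any formula has to be nonlinear. This was shown by Bourgain and Brezis \cite{BB2003} already for $L^d$-data, for which they built a solution in $L^\infty\cap W^{1,d}$. The hierarchical method of \cite{Tad2016} and \cite[\S4]{CDT2024} applies to very general admissible spaces, but each of its infinitely many steps calls for a minimizer of a functional on $L^\infty$. Direct constructions were found by Cohen, DeVore and Tadmor \cite[\S3]{CDT2024}. They split a function as $f=f_1+\dots+f_d$, with disjoint supports, in such a way that the primitive of $f_j$ in the variable $x_j$ is bounded. They do so for $f\in L^d$ and for compactly supported $f\in L^{d,\infty}$. The latter case is treated for $d=2$ in the arXiv version and for all $d$ in the revised version. The arXiv version poses the case of $L^{d,\infty}(\RR^d)$ as an open problem. We know of no explicit construction for $M^d$ or $S^d$.

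Our main result, Theorem \ref{thm:main}, is an explicit solution of \eqref{diveq}, for an arbitrary Radon measure, that satisfies
\begin{equation}\label{pointwise}
|\bu(x)|\le C\,\cM_1\mu(x)\qquad\text{for a.e. }x\in\RR^d .
\end{equation}
It covers $S^d$, and with it every admissible space whose norm depends only on $|\mu|$. By ``explicit'' we mean that $\bu$ is written in terms of Gaussian averages of the data, eigenvectors of $d\times d$ matrices, an ordinary differential equation and a dyadic stopping rule. There is no duality, no extraction of subsequences and no minimization over a function space. The inequality dual to \eqref{pointwise}, namely $\int|g|\,d|\mu|\le C\int|\nabla g|\,\cM_1\mu$, is known \cite{MPW2023,BMOPR2026}. Our contribution is the construction.

The idea is as follows. One can solve \eqref{diveq} by spreading the mass over larger and larger scales and adding up the fluxes. For data in $S^d$ each dyadic scale contributes a bounded amount, but the sum may be unbounded. We pull the fluxes back by a gradient flow which attracts points towards the mass. This flow expands $(d-1)$-dimensional areas by at most a bounded factor. It contracts them, except at points that lie on a hyperplane along which the mass is spread. We route the mass away from such hyperplanes, so that the flux at each scale damps all the coarser ones.

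Several ingredients are borrowed. Exponential damping of this kind is the mechanism of Jones' formula for the $\bar\partial$-equation \cite{Jon1983}, and a related one is used in \cite{BB2003}. Pulling back along a flow is Moser's device \cite{Mos1965}. The Gaussian identity \eqref{huisken} is the one behind Huisken's monotonicity formula \cite{Hui1990}. Best approximating hyperplanes at all scales come from quantitative rectifiability \cite{Jon1990,DS1993}.

In section \ref{sec:theory} we state the results, explain in what sense they are optimal, and show that no coordinate splitting can handle $M^d$. Section \ref{sec:explicit} contains the construction for measures. In section \ref{sec:split}, which is independent of section \ref{sec:explicit}, we construct a coordinate splitting whenever one exists, and in particular for all data in $L^{d,\infty}(\RR^d)$.

Throughout, $C$ and $c$ are positive constants that depend only on $d$. Vectors carry the Euclidean norm and matrices the operator norm. Dyadic cubes are half-open, and $c_Q$, $\ell(Q)$ and $\hat Q$ denote the center, the side length and the parent of $Q$.

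\section{Theory}\label{sec:theory}

\subsection{Pointwise bounds for measure data}

\begin{theorem}\label{thm:main}
For every signed Radon measure $\mu$ on $\RR^d$, the series \eqref{series} below converges in $L^1_{\rm loc}$ to a solution $\bu$ of \eqref{diveq} that satisfies \eqref{pointwise}. In particular,
\[
\|\bu\|_{L^\infty}\le C\|\mu\|_{S^d},\qquad \mu\in S^d .
\]
\end{theorem}

The proof is given in section \ref{sec:explicit}. Let us first see why little more can be asked of a bound in terms of $|\mu|$. We write $\cM$ for the Hardy--Littlewood maximal operator.

\begin{corollary}
Let $\bu$ be the solution of Theorem \ref{thm:main}, and let $\bv\in L^1_{\rm loc}$ be any solution of $\dv\bv=|\mu|$. Then $|\bu|\le C\cM\bv$ almost everywhere. Consequently:
\begin{itemize}
\item[(i)] If $Y$ is admissible with constant $\gamma$, and $|\mu|\in Y$ has the same norm as $\mu$, then $\|\bu\|_{L^\infty}\le C\gamma\|\mu\|_Y$.
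\item[(ii)] If $\mu\ge0$, then $\|\bu\|_{L^p}\le C_{d,p}\inf\{\|\bv\|_{L^p}:\dv\bv=\mu\}$ for all $1<p\le\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Testing $\dv\bv=|\mu|$ with a cutoff function gives $|\mu|(B(x,r))\le Cr^{-1}\int_{B(x,2r)}|\bv|$. Thus $\cM_1\mu\le C\cM\bv$, and we apply \eqref{pointwise} and the maximal theorem.
\end{proof}

\subsection{The range of coordinate splittings}

Let $\pi_j:\RR^d\to\RR^{d-1}$ delete the $j$-th coordinate, and let $L_j(y):=\pi_j^{-1}(y)$. A \emph{splitting of $f$ with constant $\tau$} is a decomposition $f=f_1+\dots+f_d$ such that
\begin{equation}\label{split}
\int_{L_j(y)}|f_j|\le\tau\qquad\text{for a.e. }y\in\RR^{d-1},\quad j=1,\dots,d .
\end{equation}
The primitives $u_j:=\int_{-\infty}^{x_j}f_j$ then satisfy $\dv\bu=f$ and $\|u_j\|_{L^\infty}\le\tau$.

For Borel sets $A_1,\dots,A_d\subset\RR^{d-1}$ of finite measure we put $[A]:=\bigcap_j\pi_j^{-1}(A_j)$. Let $\|f\|_\#\in[0,\infty]$ be the least constant such that, for all such sets,
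\begin{equation}\label{sharpnorm}
\int_{[A]}|f|\le\|f\|_\#\sum_{j=1}^d|A_j| .
\end{equation}
Integrating \eqref{split} over $A_j$ shows that a splitting with constant $\tau$ can exist only if $\tau\ge\|f\|_\#$. As in \cite{CDT2024}, we use the norm
\[
\|f\|_{L^{d,\infty}}:=\sup_{0<|E|<\infty}|E|^{-\frac{d-1}d}\int_E|f| .
\]
The Loomis--Whitney inequality $|[A]|^{d-1}\le\prod_j|A_j|$ of \cite{LW1949}, followed by the arithmetic-geometric mean inequality, gives
\begin{equation}\label{LW}
\|f\|_\#\le\frac1d\|f\|_{L^{d,\infty}}\le\frac1d\|f\|_{L^d}.
\end{equation}
Both inequalities are equalities for $f=\chi_{[0,1]^d}$.

\begin{theorem}\label{thm:split}
If $\|f\|_\#<\tau<\infty$, the monotone iteration \eqref{iteration} below yields disjoint sets $\Omega_1,\dots,\Omega_d$, covering $\RR^d$ up to a null set, such that the functions $f_j=f\chi_{\Omega_j}$ satisfy \eqref{split}. In particular, this applies to every $f\in L^{d,\infty}(\RR^d)$ and every $\tau>\frac1d\|f\|_{L^{d,\infty}}$. The factor $\frac1d$ cannot be lowered.
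\end{theorem}

For comparison, the constants in the arXiv version of \cite{CDT2024} are $\tau=\|f\|_{L^d}$ and, for compactly supported planar data, any $\tau>\|f\|_{L^{2,\infty}}$. The next example shows that Theorem \ref{thm:main} requires a different method.

\begin{example}
Let $\lambda=2^{-d/(d-1)}$. Let $K_n\subset[0,1]$ be the $n$-th stage of the Cantor construction that keeps the two end intervals of relative length $\lambda$, and put $g_n:=|K_n|^{-d}\chi_{K_n^d}$. For $m\le n$, each of the cubes of side $\lambda^m$ that form $K_m^d$ carries the mass $2^{-dm}=\lambda^{m(d-1)}$. Moreover $g_n\le\lambda^{-n}$. Hence $\|g_n\|_{S^d}\le C$. On the other hand, the choice $A_j=K_n^{d-1}$ gives $\|g_n\|_\#\ge2^n/d$. Thus $f=\sum_{n\ge1} n^{-2}g_n$ is a compactly supported function in $M^d$ that has no splitting with a finite constant.
\end{example}

\section{Explicit constructions for measure data}\label{sec:explicit}

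\subsection{A one-step formula for $S^d$-data in a cube}

Let $Q_0=[0,1)^d$, and let $\nu$ be a signed measure concentrated on $Q_0$ with
\begin{equation}\label{normal}
\nu(Q_0)=0,\qquad \|\nu\|_{S^d}=1 .
\end{equation}
We write $\sigma=|\nu|$. The formula has three ingredients.

\medskip\noindent\emph{The velocity.} For $x\in\RR^d$ and $r>0$ let
\[
\phi(x,r):=r^{1-d}\int e^{-\frac{|y-x|^2}{2r^2}}\,d\sigma(y),\qquad \psi:=\sqrt\phi .
\]
These functions are smooth and positive, and $\phi\le C$ by \eqref{normal}. With derivatives taken in $x$, we set
\[
X:=r\nabla\psi,\qquad N:=(\dv X)I-\nabla X=r(\Delta\psi\,I-\nabla^2\psi).
\]

\medskip\noindent\emph{The routes.} Let $\cQ_k$ be the family of dyadic subcubes of $Q_0$ of side $2^{-k}$. For $Q\in\cQ_k$, $k\ge0$, let $h_Q$ minimize
\[
\int h^2w_Q\,d\sigma,\qquad w_Q(y):=e^{-\frac{|y-c_Q|^2}{18\ell(Q)^2}},
\]
among the affine functions $h$ with $|\nabla h|=1$. In other words, $h_Q$ vanishes at the barycenter of $w_Q\sigma$, and $\theta_Q:=\nabla h_Q$ is a unit eigenvector for the least eigenvalue of the covariance matrix of $w_Q\sigma$. Going down from $Q_0$, we choose the signs so that
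\begin{equation}\label{signs}
\theta_Q\cdot\theta_{\hat Q}\ge0 .
\end{equation}
Put $p_Q:=c_Q+L\ell(Q)\theta_Q$, where $L:=5+2\sqrt d$. For $Q\ne Q_0$ and $\ell(Q)\le r\le2\ell(Q)$, let
\[
\gamma_Q(r):=(1-t)p_Q+tp_{\hat Q},\qquad t=\frac r{\ell(Q)}-1 .
\]

\medskip\noindent\emph{The flux.} Fix $\eta\in C_c^\infty(B(0,1))$ with integral one, and let $\eta_r=r^{-d}\eta(\cdot/r)$. For $k\ge1$ and $2^{-k}<r\le2^{1-k}$, define
\[
\Gamma(x,r):=\sum_{Q\in\cQ_k}\nu(Q)\,\eta_r(x-\gamma_Q(r))\Big(\gamma_Q'(r)+\frac{x-\gamma_Q(r)}r-X(x,r)\Big).
\]

\medskip
Given $x\in\RR^d$, we now solve, for a point $P(r)$ and a $d\times d$ matrix $A(r)$, the system
\begin{equation}\label{ode}
P'=X(P,r),\qquad A'=A\,N(P,r),\qquad P(0)=x,\quad A(0)=I,
\end{equation}
and we set
\begin{equation}\label{formula}
\bu(x):=\int_0^1A(r)\,\Gamma(P(r),r)\,dr .
\end{equation}
Solutions of \eqref{ode} are understood to be continuous on $[0,1]$ and $C^1$ on $(0,1]$.

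\begin{theorem}\label{thm:cube}
For almost every $x$, the system \eqref{ode} has a unique solution and the integral \eqref{formula} converges absolutely. The field $\bu$ vanishes outside $B(0,C)$ and satisfies $\dv\bu=\nu$ and $\|\bu\|_{L^\infty}\le C$.
\end{theorem}

\subsection{The damping effect of the flow}

For fixed $(x,r)$ we use the notation
\[
z=\frac{y-x}r,\qquad dm=dm_{x,r}(y)=r^{1-d}e^{-|z|^2/2}\,d\sigma(y),\qquad b=\int z\,dm,
\]
so that $\phi=\int dm$. The rate of damping will be the continuous function
\[
D(x,r):=\min_{|e|=1}\int(z\cdot e)^2\,dm+\frac{|b|^2}\phi .
\]

\begin{lemma}\label{lem:basic}
For all $(x,r)$ we have $0\le D\le C$ and
\begin{equation}\label{Xbounds}
|X(x,r)|+r|\nabla X(x,r)|\le C\psi(x,2r).
\end{equation}
Moreover, for every unit vector $e$,
\begin{equation}\label{damp}
Ne\cdot e\le\partial_r\psi-c\,\frac Dr .
\end{equation}
\end{lemma}

\begin{proof}
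Differentiation under the integral gives
\[
r\nabla\phi=b,\qquad r^2\nabla^2\phi=\int(z\otimes z-I)\,dm,\qquad r\partial_r\phi=\int(|z|^2+1-d)\,dm,
\]
and hence
\begin{equation}\label{hess}
X=\frac b{2\psi},\qquad r^2\nabla^2\psi=\frac{r^2\nabla^2\phi}{2\psi}-\frac{b\otimes b}{4\psi^3}.
\end{equation}
Let $J:=\int(1+|z|^2)^2\,dm$. Since $(1+|z|^2)^2e^{-|z|^2/2}\le Ce^{-|z|^2/8}$, we have $J\le C\phi(x,2r)\le C$. By the Cauchy--Schwarz inequality, $|b|^2\le\phi\int|z|^2dm$ and $\int(1+|z|^2)\,dm\le\psi J^{1/2}$. It follows that $D\le2J$, $|X|\le J^{1/2}$ and $r^2|\nabla^2\psi|\le J^{1/2}$. This proves the first two claims.

The formulas for the derivatives of $\phi$ also give
\begin{equation}\label{huisken}
r^2(\Delta\phi-\partial_e^2\phi)=r\partial_r\phi-\int(z\cdot e)^2\,dm .
\end{equation}
Together with \eqref{hess}, this yields
\[
r\,Ne\cdot e=r\partial_r\psi-\frac1{2\psi}\int(z\cdot e)^2\,dm-\frac{|b|^2-(b\cdot e)^2}{4\psi^3}.
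\]
As $(b\cdot e)^2\le\psi^2\int(z\cdot e)^2dm$, the right side is at most $r\partial_r\psi-D/(4\psi)$. Since $\psi\le C$, we obtain \eqref{damp}.
\end{proof}

By \eqref{Xbounds}, $|X|\le C_0$ for some $C_0=C_0(d)$. For $0<s\le r$, let $\Phi_{s,r}$ be the flow of $X$ from time $s$ to time $r$. It is a smooth diffeomorphism of $\RR^d$, and $|\Phi_{s,r}(x)-x|\le C_0(r-s)$. We put
\[
A_{s,r}:=\det(\nabla\Phi_{s,r})\,(\nabla\Phi_{s,r})^{-1}.
\]
From $\partial_r\nabla\Phi_{s,r}=\nabla X(\Phi_{s,r},r)\nabla\Phi_{s,r}$ and Liouville's formula we get
\begin{equation}\label{adj}
\partial_rA_{s,r}=A_{s,r}\,N(\Phi_{s,r},r),\qquad A_{s,s}=I .
\end{equation}

\begin{lemma}\label{lem:flow}
For $0<s\le r$ and $x\in\RR^d$,
\[
|A_{s,r}(x)|\le C\exp\Big(-c\int_s^rD(\Phi_{s,t}(x),t)\,\frac{dt}t\Big).
\]
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and let $w(r)=A_{s,r}(x)^Te$, which never vanishes. Since $N$ is symmetric, $w'=Nw$. By \eqref{damp}, and because $X\cdot\nabla\psi=r|\nabla\psi|^2\ge0$, we have along the trajectory
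\[
\frac d{dr}\log|w|\le\partial_r\psi-c\frac Dr\le\frac d{dr}\big[\psi(\Phi_{s,r}(x),r)\big]-c\frac Dr .
\]
We integrate and use $0\le\psi\le C$.
\end{proof}

\subsection{The flux is controlled by the damping}

The first lemma says that there is damping at $x$ as soon as $x$ is displaced from the mass of $Q$ in the direction $\theta_Q$.

\begin{lemma}\label{lem:plane}
Let $Q\subset Q_0$ be a dyadic cube of side $\ell$. Let $\ell/2\le r\le2\ell$ and $x,x'\in B(c_Q,K\ell)$. Then, with $C_K$ depending only on $K$ and $d$,
\[
\int_Q\big((x-y)\cdot\theta_Q\big)^2\,d\sigma(y)\le C_K\,\ell^{d+1}\big(D(x,r)+D(x',8r)\big).
\]
\end{lemma}

\begin{proof}
Since $2r^2\le8\ell^2<18\ell^2<32\ell^2\le2(8r)^2$, comparison of the Gaussian weights gives
\[
m_{x,r}\le C_K\,\ell^{1-d}w_Q\,\sigma,\qquad \ell^{1-d}w_Q\,\sigma\le C_K\,m_{x',8r}.
\]
We use the minimality of $h=h_Q$ against the functions $y\mapsto e\cdot(y-x')$ with $|e|=1$, and obtain
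\[
\int h^2\,dm_{x,r}\le C_K\,\ell^2D(x',8r).
\]
Integrating $h(y)=h(x)+r\theta_Q\cdot z$ against $m=m_{x,r}$ gives $h(x)\phi=\int h\,dm-r\theta_Q\cdot b$. Therefore
\[
h(x)^2\phi\le2\int h^2\,dm+2r^2\frac{|b|^2}\phi\le 2\int h^2\,dm+8\ell^2D(x,r).
\]
These two estimates imply
\[
\int\big(h(x)-h(y)\big)^2\,dm(y)\le C_K\,\ell^2\big(D(x,r)+D(x',8r)\big).
\]
Finally, $h(x)-h(y)=(x-y)\cdot\theta_Q$, and $\sigma\le C_K\ell^{d-1}m$ on $Q$.
\end{proof}

\begin{lemma}\label{lem:flux}
For $x\in\RR^d$ and $0<r\le1$,
\begin{align}
|\Gamma(x,r)|&\le Cr^{-d}\sigma(B(x,Cr)),\label{flux1}\\
|\Gamma(x,r)|&\le\frac Cr\Big(D(x,r)+D(\Phi_{r,8r}(x),8r)\Big).\label{flux2}
\end{align}
\end{lemma}

\begin{proof}
Let $\ell=2^{-k}<r\le2\ell$, and call $Q\in\cQ_k$ active if $|x-\gamma_Q(r)|<r$. Active cubes lie in $B(x,Cr)$, so there are at most $C$ of them. Since $|\gamma_Q'|\le C$ and $|X|\le C_0$,
\begin{equation}\label{active}
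|\Gamma(x,r)|\le Cr^{-d}\sum_{Q\text{ active}}\sigma(Q).
\end{equation}
This gives \eqref{flux1}.

If $Q$ is active and $y\in Q$, then, with $t=r/\ell-1$,
\[
x-y=L\ell\big((1-t)\theta_Q+2t\theta_{\hat Q}\big)+v,\qquad |v|\le(2+\sqrt d)\ell .
\]
By \eqref{signs} and the choice of $L$,
\[
(x-y)\cdot(\theta_Q+\theta_{\hat Q})\ge L\ell(1+t)(1+\theta_Q\cdot\theta_{\hat Q})-2(2+\sqrt d)\ell\ge\ell .
\]
We square and integrate over $Q$ to find
\[
\ell^2\sigma(Q)\le2\int_Q\big((x-y)\cdot\theta_Q\big)^2d\sigma(y)+2\int_{\hat Q}\big((x-y)\cdot\theta_{\hat Q}\big)^2d\sigma(y).
\]
Lemma \ref{lem:plane} applies to both $Q$ and $\hat Q$, with $x'=\Phi_{r,8r}(x)$ and $K=K(d)$, because $|x'-x|\le7C_0r$. Hence $\sigma(Q)\le C\ell^{d-1}(D(x,r)+D(x',8r))$. Now \eqref{flux2} follows from \eqref{active}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cube}}

We first start the flow at a time $0<s<1$, and consider the smooth field
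\[
\bu_s(x):=\int_s^1A_{s,r}(x)\,\Gamma(\Phi_{s,r}(x),r)\,dr .
\]
By \eqref{flux1}, it vanishes outside a ball $B(0,C)$ that does not depend on $s$.

\medskip\noindent\emph{The uniform bound.} Fix $x$ and $s$, and put
\[
E(r):=\int_s^rD(\Phi_{s,t}(x),t)\,\frac{dt}t,\qquad F(r):=E(r)+E(8r).
\]
Since $\Phi_{r,8r}\circ\Phi_{s,r}=\Phi_{s,8r}$, the estimate \eqref{flux2} reads $|\Gamma(\Phi_{s,r}(x),r)|\le CF'(r)$. Since $D\le C$, we have $F\le2E+C$, so Lemma \ref{lem:flow} gives $|A_{s,r}(x)|\le Ce^{-cF(r)}$. As $F\ge0$, we conclude that
\begin{equation}\label{uniform}
|\bu_s(x)|\le C\int_s^1e^{-cF(r)}F'(r)\,dr\le C .
\end{equation}

\medskip\noindent\emph{The divergence.} For $k\ge 1$ and $2^{-k}<r\le2^{1-k}$ let
\[
\rho(x,r):=\sum_{Q\in\cQ_k}\nu(Q)\,\eta_r(x-\gamma_Q(r)).
\]
At $r=2^{-k}$, both one-sided limits equal $\sum_{Q\in\cQ_k}\nu(Q)\eta_r(x-p_Q)$. So $\rho$ is continuous and piecewise smooth in $r$. Also $\rho(\cdot,1)=0$, because $\nu(Q_0)=0$. The identity $\partial_r\eta_r=-\dv(\eta_r\,x/r)$ shows that
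\[
\partial_r\rho+\dv(\rho X)=-\dv\Gamma .
\]
By Piola's identity and Liouville's formula,
\[
\dv\big[A_{s,r}\,\Gamma(\Phi_{s,r},r)\big]=\det(\nabla\Phi_{s,r})\,(\dv\Gamma)(\Phi_{s,r},r)
=-\partial_r\big[\det(\nabla\Phi_{s,r})\,\rho(\Phi_{s,r},r)\big].
\]
Integration over $s<r<1$ gives $\dv\bu_s=\rho(\cdot,s)$. The density $\rho(\cdot,s)$ is obtained by replacing each $\nu|_Q$ with a bump of the same total mass, located within distance $Cs$ of every point of $Q$. Hence, for every test function $\zeta$,
\begin{equation}\label{residual}
\Big|\int\zeta\,\dv\bu_s\,dx-\int\zeta\,d\nu\Big|\le Cs\|\nabla\zeta\|_{L^\infty}.
\end{equation}

\medskip\noindent\emph{The limit $s\to0$.} By the maximal theorem, $\kappa:=\sup_{r>0}r^{-d}\sigma(B(x,r))$ is finite for almost every $x$. Fix such a point. In the cone $\{(x',r):|x'-x|\le C_0r,\ 0<r\le 1\}$ we have $\phi(x',2r)\le C\kappa r$. By \eqref{Xbounds} and \eqref{flux1}, it follows that in this cone
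\begin{equation}\label{cone}
|\nabla X|+|N|\le C\sqrt{\kappa/r},\qquad |\Gamma|\le C\kappa .
\end{equation}
The first bound is integrable on $(0,1)$.

All the trajectories $\Phi_{s,r}(x)$ stay in the cone, and so does any solution $P$ of \eqref{ode}. For $s'<s\le r\le1$, Gronwall's lemma gives
\[
|\Phi_{s,r}(x)-\Phi_{s',r}(x)|\le C_0\,s\,e^{C\sqrt\kappa}.
\]
Thus $\Phi_{s,r}(x)$ converges as $s\to0$ to a solution $P(r)$ of the first equation in \eqref{ode}. This solution is unique, again by Gronwall's lemma.

By \eqref{cone} and dominated convergence, the coefficients $\chi_{(s,1)}(r)N(\Phi_{s,r}(x),r)$ of \eqref{adj} converge to $N(P(r),r)$ in $L^1(0,1)$. Hence $A_{s,r}(x)$, extended by $I$ for $r<s$, converges uniformly in $r$ to the unique solution $A(r)$ of the second equation. Since $\Gamma(\cdot,r)$ is continuous, the second bound in \eqref{cone} shows that \eqref{formula} converges absolutely and that $\bu_s(x)\to\bu(x)$. The theorem now follows from \eqref{uniform}, \eqref{residual} and bounded convergence. \qed

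\subsection{A multi-step construction for general measures}

We first confine the solution to the cube. Let $G$ be the group generated by the reflections in the faces of $Q_0$. For $\bu$ given by \eqref{formula}, put
\[
T\nu(x):=\chi_{Q_0}(x)\sum_{g\in G}(\nabla g)^T\bu(gx).
\]
At most $C$ terms are nonzero, so $|T\nu|\le C\chi_{Q_0}$. The folding map $\Pi(x)=(\operatorname{dist}(x_i,2\mathbb Z))_{i=1}^d$ is Lipschitz and equals $g^{-1}$ on $gQ_0$. By mollification, the equation $\dv\bu=\nu$ may be tested with Lipschitz functions. For smooth $\zeta$ we thus find
\[
\int T\nu\cdot\nabla\zeta\,dx=\int\bu\cdot\nabla(\zeta\circ\Pi)\,dx=-\int\zeta\circ\Pi\,d\nu=-\int\zeta\,d\nu .
\]
Now let $Q$ be any dyadic cube, and let $\nu\in S^d$ be concentrated on $Q$ with $\nu(Q)=0$. After translation, dilation and normalization, we obtain an explicit field $T_Q\nu$ such that
\begin{equation}\label{local}
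\dv T_Q\nu=\nu\ \text{ in }\RR^d,\qquad |T_Q\nu|\le C\|\nu\|_{S^d}\,\chi_Q .
\end{equation}

Let $\mu$ be a signed Radon measure. We partition $\RR^d$ into the $2^d$ unit cubes of $[-1,1)^d$ and, for each $k\ge0$, the dyadic cubes of side $2^k$ that tile $[-2^{k+1},2^{k+1})^d\setminus[-2^k,2^k)^d$. Call this family $\mathcal R$. On each $R\in\mathcal R$, the quantity $1+|x|$ is comparable to $\ell(R)$. We set
\[
\bar f:=\sum_{R\in\mathcal R}\frac{\mu(R)}{|R|}\chi_R,\qquad \bar\bu(x):=x\int_0^1t^{d-1}\bar f(tx)\,dt .
\]
For a dyadic cube $Q$, let
\[
a(Q):=\ell(Q)^{1-d}|\mu|(Q),\qquad \beta_Q:=\mu|_Q-\frac{\mu(Q)}{|Q|}\chi_Q\,dx,
\]
and let $\cS(Q)$ be the family of maximal dyadic cubes $Q'\subset Q$ with $a(Q')>2a(Q)$. Starting from $\cS_0:=\{R\in\mathcal R:a(R)>0\}$, we put $\cS_{j+1}:=\bigcup_{Q\in\cS_j}\cS(Q)$. The solution is
\begin{equation}\label{series}
\bu:=\bar\bu+\sum_{j\ge0}\ \sum_{Q\in\cS_j}T_Q\nu_Q,\qquad \nu_Q:=\beta_Q-\sum_{Q'\in\cS(Q)}\beta_{Q'} .
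\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The coarse part.} We have $\dv\bar\bu=\bar f$. Indeed, for smooth $\bar f$ this is the identity $\int_0^1\partial_t(t^d\bar f(tx))\,dt=\bar f(x)$, and it extends to locally bounded $\bar f$ by approximation.

If $0\le t\le1$ and $tx\in R\in\mathcal R$, then $t(1+|x|)\le1+|tx|\le C\ell(R)$. The segment $[0,x]$ meets $R$ in a set of length at most $\sqrt d\,\ell(R)$. Therefore
\[
|\bar\bu(x)|\le C(1+|x|)^{1-d}\sum_{R\cap[0,x]\ne\emptyset}|\mu|(R)\le C\cM_1\mu(x),
\]
since the cubes in the sum lie in $B(x,C(1+|x|))$.

\emph{The pieces.} For $Q\in\cS_j$, the measure $\nu_Q$ has total mass zero and equals
\[
\mu|_{Q\setminus\bigcup\cS(Q)}+\sum_{Q'\in\cS(Q)}\frac{\mu(Q')}{|Q'|}\chi_{Q'}\,dx-\frac{\mu(Q)}{|Q|}\chi_Q\,dx .
\]
Let $V\subset Q$ be a dyadic cube. If $V$ lies in no cube of $\cS(Q)$, then $a(V)\le2a(Q)$ and $|\nu_Q|(V)\le(a(V)+a(Q))\ell(V)^{d-1}$. If $V\subset Q'\in\cS(Q)$, then $|\nu_Q|(V)\le(a(Q')+a(Q))\ell(V)^{d-1}$, and $a(Q')\le2^da(Q)$ by maximality. Thus $\|\nu_Q\|_{S^d}\le Ca(Q)$, and \eqref{local} gives
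\begin{equation}\label{pieces}
|T_Q\nu_Q|\le Ca(Q)\chi_Q .
\end{equation}
The cubes of $\bigcup_j\cS_j$ that contain a given $x$ form a chain. Along it, $a(Q)$ at least doubles at each step and stays below $C\cM_1\mu(x)$. Summing \eqref{pieces} proves \eqref{pointwise}.

\emph{Convergence.} Fix $R\in\cS_0$. If $Q\in\cS_j$ and $Q\subset R$, then $2^ja(R)\le a(Q)\le\ell(Q)^{1-d}|\mu|(R)$, so that $\ell(Q)\le2^{-j/(d-1)}\ell(R)$. Hence
\begin{equation}\label{geometric}
\sum_{Q\in\cS_j,\,Q\subset R}\ell(Q)\,|\mu|(Q)\le2^{-\frac j{d-1}}\,\ell(R)\,|\mu|(R).
\end{equation}
By \eqref{pieces}, $\|T_Q\nu_Q\|_{L^1}\le C\ell(Q)|\mu|(Q)$. So \eqref{series} converges in $L^1(R)$ at a geometric rate. Its partial sum over $j<n$ has divergence $\mu-\sum_{Q\in\cS_n}\beta_Q$. For a test function $\zeta$ we have $|\int\zeta\,d\beta_Q|\le\sqrt d\,\|\nabla\zeta\|_{L^\infty}\ell(Q)|\mu|(Q)$. By \eqref{geometric}, the residual tends to zero as a distribution, and $\dv\bu=\mu$.
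\end{proof}

\begin{remark}
We have not tried to optimize the dependence of $C$ on $d$, and we claim no estimate on $\nabla\bu$. There are also signed data outside $S^d$ for which a bounded solution exists thanks to cancellation. For these, \eqref{pointwise} does not give boundedness.
\end{remark}

\section{A constructive decomposition for $L^{d,\infty}(\RR^d)$ and beyond}\label{sec:split}

We now prove Theorem \ref{thm:split}. The existence of splittings for $L^{d,\infty}$-data, without disjointness, is dual to Fournier's mixed norm embedding \cite{Fou1987}. Condition \eqref{sharpnorm} is a continuous analogue of Hakimi's criterion for orienting a graph \cite{Hak1965}. Our construction is in the spirit of the auction algorithm \cite{Ber1988}. Every coordinate line has a height, every point goes to the highest line through it, and overloaded lines are lowered.

\subsection{The iteration}

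We take $f$ to be Borel. To break ties, we fix a strictly increasing function $\omega:\RR\to(0,1)$ and put
\[
\xi_j(x):=\frac jd\,\omega(x_1)\cdots\omega(x_d)\in(0,1),\qquad j=1,\dots,d .
\]

\begin{lemma}\label{lem:ties}
If $h_1,\dots,h_d$ are Borel and finite almost everywhere on $\RR^{d-1}$, then the $d$ numbers $h_j(\pi_jx)+\xi_j(x)$ are distinct for almost every $x$.
\end{lemma}

\begin{proof}
We may assume that the $h_j$ are finite everywhere. Fix $i\ne j$ and all the variables except $s=x_i$ and $t=x_j$. A tie between $i$ and $j$ is an equation of the form $\alpha(s)-\beta(t)=\lambda\,\omega(s)\omega(t)$ with $\lambda\ne0$. Let $Z_s$ be its set of solutions $t$. For $s\ne s'$, subtracting the two equations shows that $Z_s\cap Z_{s'}$ has at most one point. So only countably many $Z_s$ have positive measure, and Fubini's theorem gives the claim.
\end{proof}

Let $\delta:=\|f\|_\#/\tau<1$, and choose $q>1$ with $\delta q^2<1$. The initial heights are
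\[
h_j^0(y)=h^0(y):=(d-1)\log_q|y|,\qquad j=1,\dots,d .
\]
Given Borel functions $h_j^n:\RR^{d-1}\to[-\infty,\infty)$, we define
\[
g_j^n(x):=\max_{i\ne j}\big(h_i^n(\pi_ix)+\xi_i(x)\big)-\xi_j(x),\qquad
E_j^n(y,s):=\int_{L_j(y)\cap\{g_j^n<s\}}|f| .
\]
Thus $E^n_j(y,s)$ is the load that the line $L_j(y)$ would receive at height $s$. It is nondecreasing and left-continuous in $s$. With $\sup\emptyset=-\infty$, the next heights are
\begin{equation}\label{iteration}
h_j^{n+1}(y):=\sup\{s\le h^0(y):E_j^n(y,s)\le\tau\}.
\end{equation}
They are Borel, and they satisfy
\begin{align}
&E_j^n(y,h_j^{n+1}(y))\le\tau,\label{under}\\
&E_j^n(y,s)>\tau\quad\text{if }s>h_j^{n+1}(y)\text{ and }h_j^{n+1}(y)<h^0(y).\label{over}
\end{align}
The iteration preserves order and $h_j^1\le h_j^0$. Hence $h_j^n$ and $g_j^n$ decrease to limits $h_j$ and $g_j$. We set
\[
\Omega_j:=\{x:g_j(x)<h_j(\pi_jx)\}.
\]

\subsection{Proof of Theorem \ref{thm:split}}

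The sets $\Omega_j$ are disjoint by definition. The set $\Omega_j\cap L_j(y)$ is the increasing union of the sets $L_j(y)\cap\{g_j^n<h_j(y)\}$. By \eqref{under}, the integral of $|f|$ over each of them is at most $\tau$. This proves \eqref{split}. By Lemma \ref{lem:ties}, the $\Omega_j$ cover almost all of $\RR^d$ provided that the $h_j$ are finite almost everywhere.

To see that they are, let
\[
W_n(s):=\sum_{j=1}^d|\{h_j^n<s\}|,\qquad \Lambda_n:=\sup_{s\in\RR}q^{-s}W_n(s).
\]
The choice of $h^0$ makes $\Lambda_0$ finite. We claim that
\begin{equation}\label{claim}
\Lambda_n\le\frac{\Lambda_0}{1-\delta q^2},\qquad n\ge0 .
\end{equation}
Assume that $\Lambda_n<\infty$. Fix $s\in\RR$ and put $A_j:=\{h_j^{n+1}<s\le h^0\}$, so that
\begin{equation}\label{count}
W_{n+1}(s)\le W_0(s)+\sum_j|A_j| .
\end{equation}

We first check that $\Lambda_{n+1}$ is finite. If $g_j^n(x)<s$, then $h_i^n(\pi_ix)<s+1$ for all $i\ne j$. For a Borel set $A\subset A_j$ of finite measure, \eqref{over} and \eqref{sharpnorm} therefore give
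\[
\tau|A|\le\int_AE_j^n(y,s)\,dy\le\delta\tau\big(|A|+W_n(s+1)\big).
\]
Thus $|A_j|\le\frac\delta{1-\delta}W_n(s+1)$, and $\Lambda_{n+1}<\infty$ by \eqref{count}. In particular, the $h_j^{n+1}$ are finite almost everywhere.

Next we improve this bound by treating all the directions together. Let $B_i:=\{h_i^{n+1}<s+2\}$. These sets have finite measure, so $f$ is integrable on $[B]$. For $0<\epsilon<1$, the set
\[
\{x:\pi_jx\in A_j,\ g_j^n(x)<h_j^{n+1}(\pi_jx)+\epsilon\}
\]
lies in $[B]$. By \eqref{over}, the integral of $|f|$ over it is at least $\tau|A_j|$. Letting $\epsilon\to0$, we get the same lower bound for
\[
F_j:=\{x:\pi_jx\in A_j,\ g_j^n(x)\le h_j^{n+1}(\pi_jx)\}\subset[B].
\]
Since $g_j^{n+1}\le g_j^n$, the index $i=j$ maximizes $h_i^{n+1}(\pi_ix)+\xi_i(x)$ at every $x\in F_j$. By Lemma \ref{lem:ties}, the $F_j$ are disjoint up to null sets. Hence
\[
\tau\sum_j|A_j|\le\int_{[B]}|f|\le\delta\tau\,W_{n+1}(s+2).
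\]
With \eqref{count}, this gives $\Lambda_{n+1}\le\Lambda_0+\delta q^2\Lambda_{n+1}$, and \eqref{claim} follows by induction.

Letting $n\to\infty$ in \eqref{claim} yields $|\{h_j<s\}|\le\Lambda_0q^s/(1-\delta q^2)$ for all $s$. So $h_j$ is finite almost everywhere, as required. The assertions about $L^{d,\infty}$ follow from \eqref{LW} and its case of equality. \qed

\end{document}
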